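\documentclass{amsart}
\numberwithin{equation}{section}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalize, noabbrev]{cleveref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\crefname{thm}{Theorem}{Theorems}
\crefname{lem}{Lemma}{Lemmas}
\crefname{cor}{Corollary}{Corollaries}
\crefname{prop}{Proposition}{Propositions}

\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{thmext}{\Cref{extension}}
\newtheorem*{thmall}{\Cref{alldims}}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\term}{\textit}
\newcommand{\C}{\mathbb C}
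\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\SKK}{\mathrm{SKK}}
\newcommand{\Sq}{\mathrm{Sq}}
\renewcommand{\O}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm U}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\Pin}{\mathrm{Pin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter\ang{\langle}{\rangle}

\begin{document}
\title{Domain walls and the splitting of the SKK sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition functions of invertible topological quantum field theories, unitary or not, are the characters of a
cut-and-paste group $\SKK_n^\xi$. For odd $n$, this group is an extension of the bordism group $\Omega_n^\xi$ by a
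group of order at most two, and Hoekzema, Stehouwer and Vesel\'a conjectured that the extension always splits. We
disprove this conjecture in every odd dimension. We also compute the extension for every stable tangential structure:
it is the value of a gauge-gravity action, closely related to that of the generalized double semion model, on closed
manifolds with a domain wall. With this formula we decide the splitting question for all bosonic symmetry types, for
$\Spin\times_{\{\pm1\}}\Z/2^r$, and for $\Pin^+$. Restricted to symmetry types defined by compact Lie groups, the
conjecture is true in dimension $n$ exactly when $n\equiv 7\bmod 8$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Invertible topological quantum field theories (TQFTs) describe the long-distance behavior of symmetry-protected
phases of matter, as well as the anomalies of quantum field theories, and their classification has become a problem in
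algebraic topology. For unitary theories, the answer is expressed through bordism groups~\cite{FH21, Yon19}. Without
unitarity, a partition function need only respect a cut-and-paste relation. The bordism group $\Omega_n^\xi$ of closed
$n$-manifolds with a tangential structure $\xi$ is then replaced by a group $\SKK_n^\xi$, which goes back to
Karras-Kreck-Neumann-Ossa~\cite{KKNO73}, and the partition functions of invertible theories are the characters of
this group (see~\cite{HSV25}, where this point of view is credited to Kreck-Stolz-Teichner). The two groups are
related by the \term{SKK sequence}
\begin{equation}
\label{skkseq}
	0\longrightarrow \ang{[S^n]}\longrightarrow \SKK_n^\xi\longrightarrow \Omega_n^\xi\longrightarrow 0.
\end{equation}
For odd $n$, the class of the sphere has order $1$ or $2$. When it has order $2$, a splitting is the same thing as a
$\{\pm1\}$-valued partition function equal to $-1$ on the sphere. For oriented manifolds, the Kervaire
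semicharacteristic provides one~\cite{KKNO73, Ebe13}. Hoekzema-Stehouwer-Vesel\'a proved that the mod $2$
semicharacteristic splits~\eqref{skkseq} whenever the top Wu class vanishes on all closed $(n+1)$-dimensional
$\xi$-manifolds. They settled many further cases, and proposed the following.

\begin{conj*}[{\cite[\S1.1]{HSV25}}]
If $n$ is odd and $\xi$ is twice stabilised, the sequence~\eqref{skkseq} splits.
\end{conj*}

Here ``twice stabilised'' means that $\xi$ is pulled back from $B\O_{n+2}$, which holds for every stable structure
$\xi\colon B\to B\O$. The only odd-dimensional nonsplit example we know of in earlier work is one of
Kreck-Stolz-Teichner, mentioned in~\cite{HSV25}, and it does not satisfy this hypothesis.

In this paper, we show that the conjecture fails in every odd dimension, and we compute the extension~\eqref{skkseq}.
The method comes from Debray's study~\cite{Deb20} of the generalized double semion (GDS) model of
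Freedman-Hastings~\cite{FH16}. That model involves the parity of the Euler characteristic of a hypersurface
$M\subset X$. Debray trades $M$ for the dual $\Z/2$ gauge field $\alpha\in H^1(X;\Z/2)$, and the parity becomes the
action $w(X)\alpha/(1+\alpha)$, which can be analyzed using Wu's relations. The denominator appears because $TM$ is
the restriction of $TX - L$, where $L$ is the real line bundle of $\alpha$. We make the same trade for a nullbordism
of $M\amalg M$. Gluing its two ends gives a closed manifold $X$ in which $M$ is a domain wall, and the $\xi$-structure
descends to $TX-L$ rather than to $TX$. The conjecture fails because such twisted structures can have characteristic
numbers that no closed $\xi$-manifold has.

In \S\ref{skk}, we recall the SKK sequence and work out a first example in dimension $1$, where the quaternion group
already contradicts the conjecture. In \S\ref{walls}, we introduce \term{walled $\xi$-manifolds} $(X,M)$ and their
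action
\[
	e(X,M)\coloneqq \ang*{\frac{w(X)}{1+\alpha}, [X]}\in\Z/2,
\]
and prove that this action computes the extension.
\begin{thmext}
Let $n$ be odd and $\xi$ be stable. Then~\eqref{skkseq} fails to split if and only if $e$ vanishes on all
$(n+1)$-dimensional walled $\xi$-manifolds with empty wall, but not on all those with nonempty wall. When
$[S^n]\neq0$, the extension is determined by the homomorphism $[M]\mapsto e(X,M)$ on the elements of $\Omega_n^\xi$
killed by $2$.
\end{thmext}
In \S\ref{counter}, we show that in each odd dimension there is no constraint on how the sphere sits in $\SKK_n^\xi$.
\begin{thmall}
Let $n$ be odd, and let $\eta$ be a stable structure for which some closed $(n+1)$-manifold has odd Euler
characteristic, such as the structure of unoriented manifolds. Given an abelian group $\Gamma$ and an element
$s\in\Gamma$ of order $2$, there are a stable refinement $\xi$ of $\eta$ and an injective homomorphism
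$\Gamma\to\SKK_n^\xi$ sending $s$ to $[S^n]$.
\end{thmall}
The case $\Gamma = \Z/4$ disproves the conjecture. For $\Gamma = \Q/\Z$, every partition function equal to $-1$ on the
sphere has infinite order.

In \S\ref{calcs}, we apply \cref{extension} to the structures used in physics, the bosonic and fermionic symmetry
types of \cref{types}.
\begin{thm*}
Let $n$ be odd.
\begin{enumerate}
	\item For a bosonic symmetry type $(G,a)$, the SKK sequence fails to split if and only if $n\equiv 1\bmod 4$ and
	$a^2\in H^2(BG;\Z/2)$ is nonzero but vanishes on $H_2(BG;\Z^a)$. This occurs for $G = Q_8$ and $a\neq0$.
	\item For $\Spin\times_{\{\pm1\}}\Z/2^r$ with $r\ge2$, it fails to split if and only if $r\ge3$ and
	$n\equiv3\bmod 8$.
	\item\label{pinpart} For $\Pin^+$ and $n\equiv1\bmod8$, it splits.
	\item It splits for all symmetry types in dimension $n$ if and only if $n\equiv 7\bmod 8$.
\end{enumerate}
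\end{thm*}
These statements are \cref{bosonic,cyclic,pin,alltypes}. Part~\eqref{pinpart} is the odd-dimensional case of
$\Pin^\pm$ that was left open in~\cite{HSV25}. The parity of the Euler characteristic of closed $\Pin^\pm$-manifolds
has since been determined in~\cite{HSV26}; the splitting requires the corresponding statement for walled manifolds.

\section{The SKK sequence}
\label{skk}

Manifolds are smooth and compact. Homology and cohomology have $\Z/2$ coefficients unless others are indicated.

\subsection{Tangential structures and cut-and-paste groups}

\begin{defn}
A \term{stable structure} is a map $\xi\colon B\to B\O$ with $B$ connected. A \term{$\xi$-structure} on a virtual
vector bundle is a lift of its stable class to $B$, and a \term{$\xi$-manifold} is a manifold with a $\xi$-structure on
its tangent bundle. We call $\xi$ a \term{refinement} of $\eta$ if it factors through $\eta$.
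\end{defn}
A boundary inherits a $\xi$-structure using the outward normal, and $S^n$ always carries the structure it has as the
boundary of a disc. We write $\Z^\xi$ for the orientation local system on $B$. A closed $\xi$-manifold has a
fundamental class in $H_*(B;\Z^\xi)$, which depends only on its bordism class.

\begin{defn}
Consider the monoid of closed $n$-dimensional $\xi$-manifolds under disjoint union. The group $\SKK_n^\xi$ is the
quotient of its group completion by the relations
\[
	[M_1\cup_\varphi M_1'] - [M_1\cup_\psi M_1'] = [M_2\cup_\varphi M_2'] - [M_2\cup_\psi M_2'],
\]
where the pieces are $\xi$-manifolds with a common boundary and $\varphi,\psi$ are gluing maps respecting the
$\xi$-structures.
\end{defn}

We use only the following facts about this group. They are due to~\cite{KKNO73} for oriented and unoriented manifolds;
in general they follow from work of Galatius-Madsen-Tillmann-Weiss~\cite{GMTW09} and Genauer~\cite{Gen12}, as explained
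in~\cite{HSV25}.
\begin{thm}[\cite{HSV25}]
\label{known}
Let $\xi$ be a stable structure and $n$ be odd.
\begin{enumerate}
	\item The sequence~\eqref{skkseq} is exact.
	\item\label{order} If some closed $(n+1)$-dimensional $\xi$-manifold has odd Euler characteristic, then $[S^n]=0$.
	Otherwise $[S^n]$ has order $2$.
	\item\label{surgery} Every $(n+1)$-dimensional $\xi$-manifold $W$ satisfies $[\partial W] = \chi(W)[S^n]$ in
	$\SKK_n^\xi$.
\end{enumerate}
\end{thm}

The structures of most interest in physics are built from a group of internal symmetries~\cite{FH21}.
\begin{defn}
\label{types}
Let $G$ be a compact Lie group, $a\in H^1(BG)$ and $b\in H^2(BG)$.
\begin{itemize}
	\item The \term{bosonic symmetry type} $(G,a)$ is the structure whose space $B$ is the homotopy pullback of
	$w_1\colon B\O\to K(\Z/2,1)$ and $a$.
	\item The \term{fermionic symmetry type} $(G,a,b)$ is the structure whose space $B$ is the homotopy pullback of
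	$(w_1,w_2)\colon B\O\to K(\Z/2,1)\times K(\Z/2,2)$ and $(a,b)$.
\end{itemize}
\end{defn}
The definitions also make sense with $BG$ replaced by any connected CW complex $K$. In the bosonic case
$B\simeq B\SO\times K$, and a $\xi$-structure on a bundle $E$ is a map to $K$ together with an orientation of
$E-\lambda$, where $\lambda$ is the real line bundle with $w_1(\lambda)=a$. We write $\Z^a$ for the corresponding local
system on $K$.

\subsection{A first example}

Let $n$ be odd and $\Gamma$ be an abelian group. Suppose we have a map $\iota\colon K(\Gamma,n)\to B$ and a
nullhomotopy of $\xi\circ\iota$. Then any stably framed manifold with a map to $K(\Gamma,n)$ is a $\xi$-manifold. For
$g\in\Gamma$, let $S_g$ denote $\partial D^{n+1}$ with its induced stable framing and a map to $K(\Gamma,n)$
representing $g$. In particular $S_0 = S^n$.

\begin{lem}
\label{spheres}
In this situation, let $s\in\Gamma$ have order $2$, and assume that
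\begin{enumerate}
	\item\label{hypclosed} every closed $(n+1)$-dimensional $\xi$-manifold has even Euler characteristic,
	\item\label{hypbound} $S_s$ bounds a $\xi$-manifold of even Euler characteristic, and
	\item\label{hypker} the kernel of $\iota_*\colon \Gamma = H_n(K(\Gamma,n);\Z)\to H_n(B;\Z^\xi)$ is $\{0,s\}$.
\end{enumerate}
Then $\phi(g)\coloneqq [S_g]+[S^n]$ is an injective homomorphism $\Gamma\to\SKK_n^\xi$, and $\phi(s) = [S^n]$.
\end{lem}
\begin{proof}
By~\eqref{hypclosed}, $[S^n]$ has order $2$, so $\phi(0)=0$. Let $P$ be $D^{n+1}$ with two open discs removed, so that
$\chi(P)=-1$. Each component of $\partial P$ is isomorphic to $\partial D^{n+1}$ as a stably framed manifold; for the
two inner components, the isomorphism is a reflection. If $g_1+g_2+g_3=0$, there is a map $P\to K(\Gamma,n)$ for which
$\partial P = S_{g_1}\amalg S_{g_2}\amalg S_{g_3}$. \Cref{known}\eqref{surgery} then gives
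$\phi(g_1)+\phi(g_2)+\phi(g_3)=0$, so $\phi$ is a homomorphism. By~\eqref{hypbound}, $[S_s]=0$, so
$\phi(s)=[S^n]\neq0$. Finally, if $\phi(g)=0$, then $S_g$ is nullbordant, so $\iota_*g=0$. Thus $g\in\{0,s\}$
by~\eqref{hypker}, and $g=0$.
\end{proof}

Given $\Gamma$ and $s$, let $G$ be the generalized dicyclic group. It contains $\Gamma$ with index $2$ and is generated
by $\Gamma$ and an element $j$, with $j^2=s$ and $jgj^{-1}=g^{-1}$ for $g\in\Gamma$. Let $a\colon G\to\Z/2$ be the
homomorphism with kernel $\Gamma$.

\begin{prop}
\label{dicyclic}
For the bosonic structure $\xi$ defined by $(BG,a)$, there is an isomorphism $\Gamma\cong\SKK_1^\xi$ sending $s$ to
$[S^1]$.
\end{prop}
\begin{proof}
We check the hypotheses of \cref{spheres} for the map $B\Gamma\to BG$. Every element of $G\setminus\Gamma$ has square
$s$. A closed connected nonorientable surface has fundamental group $\ang{x_1,\dotsc,x_h\mid x_1^2\dotsm x_h^2}$, with
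each $x_i$ reversing orientation. If it has a $\xi$-structure, the holonomy of each $x_i$ lies outside $\Gamma$, so
$s^h=1$. Hence $h$ and $\chi=2-h$ are even. Orientable surfaces also have even Euler characteristic,
so~\eqref{hypclosed} holds. The M\"obius band with holonomy $j$ bounds $S_s$, which gives~\eqref{hypbound}. The exact
sequence of $G$-modules $0\to\Z\to\Z[G/\Gamma]\to\Z^a\to0$ shows that the kernel of $\Gamma\to H_1(BG;\Z^a)$ is the
image of the transfer $G\to\Gamma$. The transfer is trivial on $\Gamma$ and sends $j$ to $s$, which
gives~\eqref{hypker}.

So $\phi$ is injective. Every closed connected $1$-dimensional $\xi$-manifold is some $S_g$, and
$[S_g]=\phi(g)+\phi(s)$, so $\phi$ is also surjective.
\end{proof}

\begin{exm}
\label{quaternion}
For $\Gamma=\Z/4$, the group $G$ is the quaternion group $Q_8$, and the SKK sequence in dimension $1$ is
$0\to\Z/2\to\Z/4\to\Z/2\to0$. Concretely, take a pair of pants with boundary holonomies $i,i,-1$, and close its third
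boundary circle with a M\"obius band of holonomy $j$. The result has boundary $S_i\amalg S_i$ and Euler characteristic
$-1$, so $2[S_i]=[S^1]$.
\end{exm}

\section{Walls and the extension class}
\label{walls}

What makes \cref{quaternion} work is a nullbordism of two copies of the same manifold. We now describe such
nullbordisms in terms of closed manifolds with a gauge field.

\subsection{Walled manifolds and their action}

Let $X$ be a closed $(n+1)$-manifold. A \term{wall} in $X$ is a closed hypersurface $M$, possibly empty, with a
trivialization of its normal bundle. Cutting along $M$ gives a manifold $W$ whose boundary is two copies of $M$. Let
$L\to X$ be the line bundle obtained from $W\times\R$ by regluing with $-1$, and let $\alpha\coloneqq w_1(L)$. This
class is Poincar\'e dual to $M$. It is pulled back from $S^1$, so $\alpha^2=0$. Conversely, any class in $H^1(X)$ with
an integral lift arises from a wall.

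\begin{defn}
A \term{walled $\xi$-manifold} is a pair $(X,M)$ as above, together with a $\xi$-structure on the virtual bundle
$E\coloneqq TX-L+\underline\R$. Its \term{action} is
\[
	e(X,M)\coloneqq\ang*{\frac{w(X)}{1+\alpha},[X]} = \ang{w_{n+1}(E),[X]}.
\]
\end{defn}
A walled $\xi$-manifold with empty wall is a closed $\xi$-manifold. In general, the next lemma says that walled
manifolds are Sullivan's $\Z/2$-manifolds~\cite{MS74}. For oriented manifolds, this description of them goes back to
Wall~\cite{Wal60}.

\begin{lem}
\label{cutting}
If $(X,M)$ is a walled $\xi$-manifold, then $M$ and $W$ are $\xi$-manifolds, $E|_M\cong\underline\R\oplus TM$, and
$\partial W\cong M\amalg M$ as $\xi$-manifolds. Every $\xi$-manifold whose boundary is two copies of one $\xi$-manifold
arises in this way.
\end{lem}
\begin{proof}
Let $\nu_0,\nu_1$ be the outward normals along the two copies of $M$ in $\partial W$. The bundle $TX$ is obtained from
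$TW$ by gluing with the identity on $TM$ and with $\nu_0\mapsto-\nu_1$. Let $E_0\to X$ be obtained in the same way, but
with $\nu_0\mapsto\nu_1$. A $\xi$-structure on $E_0$ amounts to a $\xi$-structure on $W$ together with an isomorphism
between the two induced structures on $M$.

Both $E_0\oplus L$ and $TX\oplus\underline\R$ are glued from $TW\oplus\underline\R$. On the plane spanned by the normal
vector and the last summand, their gluing maps are $\diag(1,-1)$ and $\diag(-1,1)$. These are homotopic in $\O_2$, so
$E_0\oplus L\cong TX\oplus\underline\R$. That is, $E_0$ represents $E$.
\end{proof}

Characteristic numbers of $M$ can therefore be computed on $X$: for $y\in H^n(X)$,
\begin{equation}
\label{duality}
	\ang{y|_M,[M]}=\ang{\alpha y,[X]}.
\end{equation}
Taking $y=w_n(E)$ gives the formula which identifies the GDS action in~\cite[\S4.2]{Deb20}:
\begin{equation}
\label{gds}
	\chi(M)\equiv\ang*{\frac{w(X)\alpha}{1+\alpha},[X]}\bmod2.
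\end{equation}
For a virtual bundle $F$, let $v(F)\coloneqq\Sq^{-1}w(F)$ be the total Wu class, which is multiplicative in $F$. Since
$\alpha^2=0$,
\begin{equation}
\label{wuX}
	v(X)=v(E)(1+\alpha).
\end{equation}

\begin{prop}
\label{action}
For any walled $\xi$-manifold, $e(X,M)\equiv\chi(W)\bmod2$. If $n=2m-1$, then also
\[
	e(X,M)=\ang{v_m(E)^2,[X]}.
\]
\end{prop}
\begin{proof}
We have $\chi(W)=\chi(X)+\chi(M)$ and $\chi(X)\equiv\ang{w(X),[X]}$. Adding~\eqref{gds} and using
$1+\alpha/(1+\alpha)=1/(1+\alpha)$ proves the first claim. If $n=2m-1$, then $\chi(M)=0$, and Wu's formula gives
$\chi(X)\equiv\ang{v_m(X)^2,[X]}$. By~\eqref{wuX}, $v_m(X)=v_m(E)+\alpha v_{m-1}(E)$, and the square of this class is
$v_m(E)^2$.
\end{proof}

\subsection{The extension class}

Let $\Omega_n^\xi[2]$ denote the subgroup of $\Omega_n^\xi$ of elements killed by $2$. By \cref{cutting}, its elements
are exactly the classes of walls in $(n+1)$-dimensional walled $\xi$-manifolds.

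\begin{thm}
\label{extension}
Let $n$ be odd and $\xi$ be a stable structure. Consider the action $e$ on $(n+1)$-dimensional walled $\xi$-manifolds.
\begin{enumerate}
	\item\label{caseiso} If $e(X,\varnothing)=1$ for some $X$, then $\SKK_n^\xi\cong\Omega_n^\xi$.
	\item\label{casesplit} If $e$ vanishes identically, then $[S^n]$ has order $2$ and~\eqref{skkseq} splits.
	\item\label{casenon} In the remaining case, $[S^n]$ has order $2$ and~\eqref{skkseq} does not split.
\end{enumerate}
In cases~\eqref{casesplit} and~\eqref{casenon}, $[M]\mapsto e(X,M)$ is a well-defined homomorphism
$\Omega_n^\xi[2]\to\Z/2$, and it determines the class of~\eqref{skkseq} in $\Ext(\Omega_n^\xi,\Z/2)$.
\end{thm}
\begin{proof}
Since $e(X,\varnothing)\equiv\chi(X)$, case~\eqref{caseiso} and the statements about the order of $[S^n]$ follow from
\cref{known}\eqref{order}.

Consider any extension of abelian groups $0\to\Z/2\to A\to\Omega\to0$, and let $\sigma\in A$ generate the kernel. For
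$x\in\Omega[2]$ with lift $\widetilde x\in A$, define $\epsilon(x)\in\Z/2$ by $2\widetilde x=\epsilon(x)\sigma$. This is
the connecting homomorphism for multiplication by $2$, so it is additive both in $x$ and in the extension. If
$\epsilon=0$, then $\sigma\notin2A$. Some linear functional on the $\Z/2$-vector space $A/2A$ is then nonzero on
$\sigma$, and it splits the extension. Therefore the homomorphism $\Ext(\Omega,\Z/2)\to\Hom(\Omega[2],\Z/2)$ sending an
extension to $\epsilon$ is injective.

Now apply this to~\eqref{skkseq}. For a walled $\xi$-manifold $(X,M)$, \cref{cutting}, \cref{known}\eqref{surgery} and
\cref{action} give
\[
	2[M]=[\partial W]=\chi(W)[S^n]=e(X,M)[S^n].
\]
Thus $\epsilon([M])=e(X,M)$, and the remaining claims follow.
\end{proof}

\begin{rem}
For even $n$ we have $\chi(X)=0$, so $e(X,M)$ is the GDS action~\eqref{gds} itself. A torsion bordism class with odd
Euler characteristic prevents the SKK sequence from splitting in even dimensions~\cite[\S1.2]{HSV25}. So the same action
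obstructs the splitting in both parities.
\end{rem}

\section{Counterexamples in every odd dimension}
\label{counter}

To force case~\eqref{casenon} of \cref{extension}, we start from a closed manifold $N$ with odd Euler characteristic
and change how its top cell is attached. Closed manifolds will then cover that cell an even number of times.

\begin{thm}
\label{alldims}
Let $n$ be odd, and let $\eta$ be a stable structure admitting a closed $(n+1)$-manifold $N$ with $\chi(N)$ odd. For
every abelian group $\Gamma$ and every $s\in\Gamma$ of order $2$, there are a stable refinement $\xi$ of $\eta$ and an
injective homomorphism $\Gamma\to\SKK_n^\xi$ sending $s$ to $[S^n]$.
\end{thm}
\begin{proof}
We may assume $N$ is connected. Choose a closed disc $D\subset N$, and let $N_0$ be the complement of its interior.
Let $K\coloneqq K(\Gamma,n)$, and define
\[
	B\coloneqq K\cup N_0,
\]
where $\partial N_0\cong S^n$ is attached along a map representing $s$. Then $B/K=N/D\simeq N$. Deform the
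$\eta$-structure of $N$ so that its classifying map is constant on $D$. It then factors through $B/K$, and composing
with $B\to B/K$ defines a refinement $\xi\colon B\to B\O$ of $\eta$ which is constant on $K$.

We check the hypotheses of \cref{spheres} for the inclusion $\iota\colon K\to B$. The map $N_0\to B$ makes $N_0$ a
$\xi$-manifold with boundary $S_s$, and $\chi(N_0)=\chi(N)-1$ is even. This is~\eqref{hypbound}. By excision,
$H_{n+1}(B,K;\Z^\xi)$ is infinite cyclic, generated by the fundamental class of $(N_0,\partial N_0)$. The long exact
sequence of the pair $(B,K)$ therefore contains
\begin{equation}
\label{les}
	H_{n+1}(B;\Z^\xi)\xrightarrow{\ d\ }\Z\xrightarrow{1\mapsto s}\Gamma\xrightarrow{\ \iota_*\ }H_n(B;\Z^\xi),
\end{equation}
and this gives~\eqref{hypker}.

Let $Y$ be a closed $(n+1)$-dimensional $\xi$-manifold. Its stable tangent bundle is pulled back from that of $N$ along
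$Y\to B\to B/K\simeq N$, and the mod $2$ degree of this map is the reduction of $d([Y])$. By~\eqref{les}, $d([Y])$ is
even. Hence
\[
	\chi(Y)\equiv\ang{w_{n+1}(Y),[Y]}\equiv d([Y])\,\chi(N)\equiv0\bmod2,
\]
which is~\eqref{hypclosed}.
\end{proof}

\begin{cor}
\label{false}
In every odd dimension, there is a stable structure whose SKK sequence does not split. There is also one for which
every character $Z\colon\SKK_n^\xi\to\C^\times$ with $Z(S^n)=-1$ has infinite order, although $[S^n]\neq0$.
\end{cor}
\begin{proof}
Take $\eta=\mathrm{id}_{B\O}$ and $N=\RP^{n+1}$. For $\Gamma=\Z/4$, the class $[S^n]$ is nonzero and divisible by $2$, so
no homomorphism to $\Z/2$ is nonzero on it. For $\Gamma=\Q/\Z$, it is nonzero and divisible by every positive integer,
so every character of finite order is trivial on it.
\end{proof}

This also tells us which conditions on the tangent bundle are enough to guarantee a splitting.
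\begin{cor}
Let $n$ be odd. The SKK sequence in dimension $n$ splits for every stable refinement of $\eta$ if and only if $e$
vanishes on all $(n+1)$-dimensional walled $\eta$-manifolds. For $\eta=\SO$, $\Spin$ and $\String$, this happens
exactly when $n+1$ is not divisible by $4$, $8$ and $16$, respectively.
\end{cor}
\begin{proof}
The vanishing of $e$ passes to refinements, and implies splitting by \cref{extension}. If $e$ does not vanish, then
either $\eta$ is in case~\eqref{casenon} of \cref{extension}, or \cref{alldims} provides a nonsplit refinement.

For the last statement, the powers of $\CP^2$, $\HP^2$ and $\OP^2$ have odd Euler characteristic. In the other
dimensions, the top Wu class of every closed $\eta$-manifold vanishes by Hoekzema's theorem~\cite[Theorem 1.3]{Hoe20}.
The Kervaire semicharacteristic then splits the sequence for every refinement~\cite[\S1.1]{HSV25}.
\end{proof}

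\section{Calculations}
\label{calcs}

We now evaluate the action for symmetry types. In each case we write $E$ as the sum of a line bundle and an oriented
or spin bundle, and apply \cref{action}. We need some standard facts about Wu classes (compare~\cite[Appendix E]{HS05}
and~\cite{Hoe20}).

\begin{lem}
\label{wu}
Let $F$ be a virtual real vector bundle.
\begin{enumerate}
	\item\label{wuline} If $F$ is a real line bundle with $w_1(F)=y$, or a complex line bundle with $w_2(F)=y$, then
	$v(F)=1+y+y^2+y^4+y^8+\dotsb$.
	\item\label{wuvanish} If $F$ is oriented, then $v_j(F)=0$ for odd $j$. If $F$ is spin, then $v_j(F)=0$ unless
	$4\mid j$, and $\Sq^1v_j(F)=0$ for all $j$.
	\item\label{wusquare} The class $t=v_j(F)^2$ has an integral lift, so $\Sq^1t=0$. If $F$ is spin, then also
	$\Sq^2t=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part~\eqref{wuline} follows from $\Sq\,y=y+y^2$. For~\eqref{wuvanish}, let $U$ be the Thom class of $-F$, and let a bar
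denote the antipode of the Steenrod algebra, so that $v_j(F)U=\overline{\Sq^j}\,U$. The Adem relations give
\[
	\Sq^{2i+1}=\Sq^1\Sq^{2i},\qquad
	\Sq^{4i+2}=\Sq^2\Sq^{4i}+\Sq^1\Sq^{4i}\Sq^1,\qquad
	\Sq^{4i}\Sq^1=\Sq^2\Sq^{4i-1}+\Sq^1\Sq^{4i}.
\]
Apply the antipode to these relations and evaluate on $U$. The claims follow because $\Sq^1U=0$ when $F$ is oriented,
and also $\Sq^2U=0$ when $F$ is spin. For~\eqref{wusquare}, $t$ is a polynomial in the classes $w_i(F)^2$, which are the
reductions of the Chern classes of $F\otimes\C$. Finally, $\Sq^2t=(\Sq^1v_j(F))^2$.
\end{proof}

In particular, $e$ vanishes identically if $E$ is always oriented and $n\equiv1\bmod4$, or if $E$ is always spin and
$n\not\equiv7\bmod8$. This recovers the splittings found in~\cite{HSV25} in these cases.

\subsection{Bosonic symmetry types}

\begin{thm}
\label{bosonic}
Let $K$ be a connected CW complex, $a\in H^1(K)$, and $\xi$ be the associated bosonic structure. If $n\equiv3\bmod4$,
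then $\SKK_n^\xi\cong\Omega_n^\xi$. If $n\equiv1\bmod4$, there are three cases.
\begin{enumerate}
	\item\label{bosiso} If $a^2$ is nonzero on some element of $H_2(K;\Z^a)$, then $\SKK_n^\xi\cong\Omega_n^\xi$.
	\item\label{bossplit} If $a^2=0$, then $[S^n]$ has order $2$ and the SKK sequence splits.
	\item\label{bosnon} Otherwise, the SKK sequence does not split.
\end{enumerate}
\end{thm}
\begin{proof}
The manifolds $\CP^{2k}$ have $\xi$-structures and odd Euler characteristic, which settles $n\equiv3\bmod4$. Let
$n=4k+1$, and let $(X,M)$ be a walled $\xi$-manifold. Stably $E=F+\lambda$ with $F$ oriented, so \cref{wu} gives
$v_{2k+1}(E)=a\,v_{2k}(F)$. By \cref{action},
\begin{equation}
\label{bosaction}
	e(X,M)=\ang{a^2t,[X]},\qquad t\coloneqq v_{2k}(F)^2.
\end{equation}
This proves~\eqref{bossplit}.

Since $\Omega_1^{\SO}=0$, every element of $H_2(K;\Z^a)$ is represented by a closed $\xi$-surface $\Sigma$, and
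$\chi(\Sigma)\equiv\ang{a^2,[\Sigma]}$. In case~\eqref{bosiso}, some $\Sigma\times\CP^{2k}$ therefore has odd Euler
characteristic, as required.

Now assume we are in case~\eqref{bosnon}. If $M$ is empty, $X$ has a fundamental class with coefficients in $\Z^a$.
Capping it with an integral lift of $t$ and pushing forward gives an element of $H_2(K;\Z^a)$, on which $a^2$ vanishes.
So $e(X,\varnothing)=0$ by~\eqref{bosaction}.

It remains to find a walled $\xi$-manifold with nonzero action. Since $a^2\neq0$, there are a closed connected surface
$\Sigma$ and a map $f\colon\Sigma\to K$ with $\ang{f^*a^2,[\Sigma]}=1$. Taking a connected sum with $\RP^2$ mapped to a
point if necessary, we may assume that $\chi(\Sigma)$ is odd. Define the gauge field
\[
	\alpha\coloneqq w_1(\Sigma)+f^*a.
\]
Then $\ang{\alpha^2,[\Sigma]}\equiv\chi(\Sigma)+1\equiv0$. As $\Sigma$ is nonorientable, reduction
$H^2(\Sigma;\Z)\to H^2(\Sigma)$ is an isomorphism, so the integral Bockstein of $\alpha$ vanishes. Thus $\alpha$ arises
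from a wall $C\subset\Sigma$. We have $w_1(T\Sigma-L)=f^*a$, so $(\Sigma,C)$ is a walled $\xi$-surface. The product
$(\Sigma\times\CP^{2k},C\times\CP^{2k})$ has action $1$, and \cref{extension} finishes the proof.
\end{proof}

The three cases do not depend on $k$. By \cref{quaternion}, the group $Q_8$ with $a\neq0$ is in case~\eqref{bosnon}, so
it is a counterexample for every $n\equiv1\bmod4$. By universal coefficients, case~\eqref{bosnon} says that $a^2$ is
nontrivial as a $\{\pm1\}$-valued class but becomes trivial in $H^2(K;\U_1)$, with $a$ acting on $\U_1$ by complex
conjugation.

\subsection{Fermionic symmetry types}

Let $q\ge2$ be a power of $2$. Let $\Lambda\to B\Z/q$ be the complex line bundle of the standard character, and let
$c\coloneqq c_1(\Lambda)$ and $b\coloneqq c\bmod2$. The fermionic symmetry type $(\Z/q,0,b)$ is the one with structure
group $\Spin\times_{\{\pm1\}}\Z/2q$. A structure on $E$ consists of a $\Z/q$-bundle and a spin structure on $E-\Lambda$.
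Let $x$ generate $H^1(B\Z/q)$, and recall that $H^{2i}(B\Z/q)$ and $H^{2i+1}(B\Z/q)$ are generated by $b^i$ and $xb^i$.

\begin{thm}
\label{cyclic}
Let $\xi$ be the symmetry type $\Spin\times_{\{\pm1\}}\Z/2q$, and let $n$ be odd. The SKK sequence fails to split if and
only if $q\ge4$ and $n\equiv3\bmod8$. For $q\ge4$ and $n=3$, it is
\[
	0\longrightarrow\Z/2\longrightarrow\Z/q\longrightarrow\Z/(q/2)\longrightarrow0,
\]
and $\SKK_3^\xi$ is generated by the lens space $S^3/(\Z/2q)$.
\end{thm}

We first compute the bordism group. The answer for $q=4$ can be found in~\cite{Cam17, DDHM23}.
\begin{lem}
\label{bordism}
For $q\ge4$, the map $\Omega_3^\xi\to H_3(B\Z/q;\Z)\cong\Z/q$ is injective, and its image is the subgroup of index $2$.
The lens space $Y\coloneqq S^3/(\Z/2q)$ represents a generator of $\Omega_3^\xi$.
\end{lem}
\begin{proof}
Consider the spectral sequence $E^2_{i,j}=H_i(B\Z/q;\Omega_j^{\Spin})\Rightarrow\Omega_{i+j}^\xi$. For $i\le4$, the
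differential $d_2\colon E^2_{i,1}\to E^2_{i-2,2}$ is dual to $y\mapsto\Sq^2y+by$, by a result of Teichner~\cite{Tei93}.
This operation sends $1\mapsto b$ and $x\mapsto xb$, so $E^3_{2,1}=E^3_{1,2}=0$. Since also $\Omega_3^{\Spin}=0$, the
edge homomorphism is injective. Oriented $3$-manifolds have $w_2=0$, so $xb$ vanishes on its image, which is therefore a
proper subgroup.

Give $Y$ the $\Z/q$-bundle defined by the reduction $\Z/2q\to\Z/q$. The class $c$ pulls back to $2c'$, where $c'$
generates $H^2(Y;\Z)$. Hence $b$ pulls back to $0$, and $Y$ has a $\xi$-structure. View $c^2$ as an element of
$H^3(B\Z/q;\Q/\Z)$. It takes the value $\pm1/q$ on the standard generator of $H_3(B\Z/q;\Z)$, and the value
$\pm4/2q=\pm2/q$ on $Y$. So $Y$ maps to twice a generator.
\end{proof}

\begin{proof}[Proof of \cref{cyclic}]
If $n\equiv1\bmod4$, the sequence splits because $E$ is oriented. If $n\equiv7\bmod8$, then $[S^n]=0$, because
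$\HP^{(n+1)/4}$ is spin with odd Euler characteristic. So let $n=8k+3$. Stably $E=F+\Lambda$ with $F$ spin, and
\cref{wu} gives $v_{4k+2}(E)=b\,v_{4k}(F)$. By \cref{action},
\begin{equation}
\label{cycaction}
	e(X,M)=\ang{b^2t,[X]},\qquad t\coloneqq v_{4k}(F)^2.
\end{equation}
If $M$ is empty, then $X$ is oriented. As $c$ is torsion and $t$ has an integral lift, $b^2t$ is the reduction of a
torsion element of the free group $H^{n+1}(X;\Z)$. So $e(X,\varnothing)=0$, and $[S^n]$ has order $2$.

Suppose $q=2$, so that $b=x^2$. By~\eqref{wuX}, $v_1(X)=\alpha$, so $b^2t=\Sq^1(x^3t)=\alpha x^3t$.
By~\eqref{duality}, $e(X,M)=\ang{x^3t,[M]}$. On $M$ we have $v_2=x^2$, so
\[
	x^3t=\Sq^2(xt)=x\,\Sq^2t+x^2\,\Sq^1t=0
\]
by \cref{wu}\eqref{wusquare}. Thus $e$ vanishes identically, and the sequence splits.

Suppose $q\ge4$, and first take $n=3$. Let $M$ be the disjoint union of $q/4$ copies of $Y$. By \cref{bordism}, $[M]$
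has order $2$ in $\Omega_3^\xi$, so $M$ is the wall of a walled $\xi$-manifold $(X,M)$. Let $z\in H_4(B\Z/q)$ be the
image of $[X]$. The cut-open manifold $W$ is oriented, and it defines an integral chain lifting $z$ whose boundary is
twice the fundamental cycle of $M$. The integral Bockstein of $z$ is therefore the image of $[M]$ in $H_3(B\Z/q;\Z)$,
which is nonzero by \cref{bordism}. Hence $z\neq0$, and~\eqref{cycaction} gives $e(X,M)=\ang{b^2,z}=1$. It follows that
\[
	(q/2)[Y]=2[M]=[S^3]\neq0
\]
in $\SKK_3^\xi$. This group has order $q$, so it is cyclic and generated by $[Y]$. For $n=8k+3$, the product of $(X,M)$
with $\HP^{2k}$ has action $1$, so the sequence does not split.
\end{proof}

Thus, in dimension $3$ with $q\ge4$, a partition function equal to $-1$ on $S^3$ takes a primitive $q$th root of unity
as its value on $Y$. Every other invertible partition function for this symmetry type is a power of it.

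Next we treat $\Pin^+$, which is the fermionic symmetry type $(\Z/2,a,0)$ with $a\neq0$.
\begin{thm}
\label{pin}
If $n\equiv1\bmod8$, the SKK sequence for $\Pin^+$ splits, and
$\SKK_n^{\Pin^+}\cong\Z/2\oplus\Omega_n^{\Pin^+}$.
\end{thm}
\begin{proof}
Let $n=8k+1$, and let $(X,M)$ be a walled $\Pin^+$-manifold. Since $w_1(E)=a$ and $w_2(E)=0$, the bundle
$F\coloneqq E-\lambda$ is spin. As in~\eqref{bosaction}, $e(X,M)=\ang{a^2t,[X]}$ with $t\coloneqq v_{4k}(F)^2$. We have
$v_1(E)=a$ and $v_2(E)=a^2$, so $v_2(X)=a^2+\alpha a$ by~\eqref{wuX}. By \cref{wu}\eqref{wusquare},
\[
	0=\Sq^2t=v_2(X)\,t=a^2t+\alpha at.
\]
Using~\eqref{duality} and $v_1(M)=a$, we conclude that
\[
	e(X,M)=\ang{at,[M]}=\ang{\Sq^1t,[M]}=0.
\]
Now apply \cref{extension}.
\end{proof}
The case of an empty wall, namely that closed $\Pin^+$-manifolds of dimension $8k+2$ have even Euler characteristic, is
covered by the classification in~\cite{HSV26}. Together with the other residues treated in~\cite{HSV25}, \cref{pin}
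shows that the SKK sequence for $\Pin^+$ splits in all odd dimensions.

We finish by determining how much of the conjecture survives for symmetry types.
\begin{thm}
\label{alltypes}
Let $n$ be odd.
\begin{enumerate}
	\item The SKK sequence in dimension $n$ splits for all symmetry types if and only if $n\equiv7\bmod8$. For every
	other odd $n$, there is a counterexample with $G$ finite.
	\item If $\pi_0G$ has odd order, the sequence splits for every symmetry type with group $G$.
\end{enumerate}
\end{thm}
\begin{proof}
A spin manifold admits a structure of every symmetry type, using the trivial $G$-bundle. If $n\equiv7\bmod8$, the
manifold $\HP^{(n+1)/4}$ therefore shows that $[S^n]=0$. The counterexamples are $(Q_8,a)$ for $n\equiv1\bmod4$, and
$\Spin\times_{\{\pm1\}}\Z/8$ for $n\equiv3\bmod8$.

If $\pi_0G$ has odd order, then $a=0$, so $E$ is oriented and only $n\equiv3\bmod8$ needs an argument. Bosonic types are
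covered by \cref{bosonic}. For a fermionic type with $b=0$, the bundle $E$ is spin, so $e$ vanishes. If $b\neq0$, then
by transfer $b$ is nonzero on the identity component $G^0$. Now $H^2(BG^0)=\Hom(\pi_1G^0,\Z/2)$, and every element of
$\pi_1G^0$ is represented by a homomorphism $\U_1\to G^0$. So some homomorphism $\U_1\to G$ pulls $b$ back to
$c_1\bmod2$. The Hopf bundle then gives $\CP^{(n+1)/2}$ a structure of type $(G,0,b)$. This manifold has odd Euler
characteristic, so $[S^n]=0$.
\end{proof}

\end{document}
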